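\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\prob}[1]{\textsf{#1}}
\newcommand{\alg}[1]{\textbf{#1}}
\newcommand{\myparagraph}[1]{\smallskip\noindent\textbf{#1}\quad}
\newcommand{\PCopt}{\overline{OPT}}
\newcommand{\E}{\mathbb{E}}
\def\calP{{\mathcal P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}
\title{Online Wireless Capacity with Power Control in General Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\small
Requests for wireless links arrive one at a time. Each must be accepted or refused on arrival, an accepted link must be given its power at once, and the accepted links must stay feasible in the SINR model. We give an algorithm that accepts, in expectation, a constant fraction of the offline optimum under optimal powers. It applies when the links come in random order, and when they are drawn independently from unknown distributions with one sample from each. The result holds in every metric space and for every positive path loss exponent.

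We obtain the same guarantee for every fixed length-monotone, sub-linear power assignment, and a ratio of $O(\rho^2)$ for edge-weighted conflict graphs of inductive independence $\rho$. The best previous ratio was $O(\rho^2\log^2 n)$, and it did not cover the online choice of powers. The proofs build on the red-blue lemma of Halld\'orsson and Mitra, whose guards we make part of the algorithm.
\end{abstract}

\maketitle

\section{Introduction.}

How much of the capacity of a wireless network is lost when requests must be answered as they come? If all links are known in advance, the largest number that can transmit together is approximable within a constant factor, in any metric space \cite{HM11,Kes11,Kes12}. An admission controller, however, must commit to a link before it has seen the links that will interfere with it.

In the problem we study, $n$ links arrive one by one. Each is accepted or refused for good, and the goal is to accept as many as possible. The accepted links must at all times satisfy the SINR constraints, defined in Section~\ref{sec:model}. Three aspects of the problem need to be specified.

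The first is how the links arrive. When an adversary controls both the links and their order, the known guarantees depend on the ratio $\Delta$ between the largest and smallest link length \cite{FGHV}. G\"obel et al.~\cite{GHKSV} therefore turned to stochastic inputs, such as the random order of the \emph{secretary} model and the independent requests of the \emph{prophet} model. They obtained constant competitive ratios for interval and disk graphs, but no better than $O(\log^2 n)$ for SINR interference. The extra difficulty is that interference accumulates. An accepted link can be worn down by many weak interferers, and once it is near its limit it can force the refusal of every later request.

The second is the transmission power. It may be \emph{fixed} in the input, or it may be under the \emph{control} of the algorithm. In the latter case we require, as in \cite{FGHV}, that a link receive its final power when it is accepted. The offline algorithms compute powers only after the whole solution is known. An \emph{oblivious} assignment, in which power is a function of link length, can be used online, but it loses an unbounded factor \cite{FKRV,Hal12}.

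The third is the geometry. Following \cite{HM11}, we allow any metric space and any path loss exponent $\alpha>0$.

Our aim is to determine whether a constant competitive ratio is possible for stochastic inputs, with fixed power and with power control. We show that it is in both cases.

\subsection{Our Contributions.}

Our main result is an $O(1)$-competitive algorithm for capacity with power control (Thm.~\ref{thm:pc}). It fixes each power on arrival, and it is measured against the best offline choice of both links and powers. To our knowledge, no constant ratio was known for this problem, even on the line. The algorithm works in the secretary model. It also works in the prophet model, where it needs only one sample from each distribution.

For any fixed length-monotone, sub-linear power assignment, we likewise obtain an $O(1)$-competitive algorithm (Thm.~\ref{thm:fixed}). This includes uniform, mean and linear power. The same algorithm is $O(\rho^2)$-competitive for edge-weighted conflict graphs of inductive independence $\rho$ (Cor.~\ref{cor:graphs}). In these two models, this removes the factor $\log^2 n$ from the bound of \cite{GHKSV}.

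Our starting point is the method of Halld\'orsson and Mitra \cite{HM11}. Their greedy algorithm tests the sum of the interference that a link receives and the interference that it causes. It then discards the links that have become overloaded. It is analyzed by the \emph{red-blue lemma}, in which each red link is assigned nearby blue \emph{guards} that dominate its effect on the other blue links. An online algorithm cannot discard links, so we replace that step by guards taken from the sample. A new link is admitted only if, at every accepted link, the sample has a separate guard for each interferer. The red-blue lemma itself is used twice: to show that enough links pass the greedy test, and to show that the unseen links that pass it interfere little with one another.

Power control needs one more idea. We show that either mean power is within a constant factor of optimal, or most of the greedy solution lies in series of nested links. We turn each gap in such a series into a \emph{slot}, whose power rule is fixed from the sample. Feasibility is then guaranteed whichever links come to fill the slots.

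Our constants depend on $\alpha$ and on the SINR threshold, and we have not tried to make them small. We do not treat links with values or departure times, an upper limit on power, or the drifting distributions of the period model of \cite{GHKSV}.

\subsection{Related Work.}

A constant-factor approximation for capacity was first obtained for uniform power in the plane \cite{GHWW}, where guards were introduced; see also \cite{HW09}. The extension to general metrics and to all length-monotone, sub-linear assignments is from \cite{HM11}. Kesselheim gave a constant-factor approximation with power control, first in fading metrics \cite{Kes11} and then in all metrics \cite{Kes12}. His sufficient condition for feasibility is necessary up to constant factors in fading metrics \cite{HT15}. Mean power is within a factor $O(\log\log\Delta)$ of optimal \cite{HHMW}, and no oblivious assignment does better \cite{Hal12}.

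The online problem was introduced by Fangh\"anel et al.~\cite{FGHV}, for adversarial inputs and oblivious powers. In Euclidean space of dimension $d$, they showed a lower bound of $\Omega(\Delta^{d/2})$ for deterministic algorithms, and gave a randomized algorithm with ratio $O(\log\Delta)$ for requests of equal duration.

The closest work is that of G\"obel et al.~\cite{GHKSV}. For stochastic inputs, they achieve a ratio of $O(\rho^2)$ for ordinary graphs and $O(\rho^2\log^2 n)$ for edge-weighted conflict graphs. The latter capture SINR constraints with $\rho$ constant or logarithmic \cite{HKV,HHMW}. Their algorithm selects links but does not assign powers. Running it with mean power costs a further factor $O(\log\log\Delta)$.

We borrow two techniques from this literature. Filtering the online input by a greedy run on a sample, and analyzing it by deferred decisions, comes from Korula and P\'al \cite{KP09} and from \cite{GHKSV}. Comparing online items with sample items rank by rank, through a random walk, is close to the rehearsal algorithm of Azar, Kleinberg and Weinberg \cite{AKW}. The model of a random sample followed by an adversarial order appears in \cite{GHKSV,AKW,KNR}.

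\section{Model and Preliminaries.}
\label{sec:model}

A link $v$ consists of a sender $s_v$ and a receiver $r_v$, two distinct points of a metric space with distance $d$. Its length is $\ell_v=d(s_v,r_v)$. We write $d_{uv}=d(s_u,r_v)$, and we write $D(u,v)$ for the least distance between an endpoint of $u$ and an endpoint of $v$. Links are ordered by length, with ties broken by a fixed rule. We denote this order by $\prec$, and put $X_v^-=\{u\in X: u\prec v\}$.

Fix a path loss exponent $\alpha>0$, a threshold $\beta\ge1$ and a noise level $N\ge0$. A set $X$ of links with powers $P_v>0$ is \emph{feasible} if
\begin{equation}
\label{eq:sinr}
\frac{P_v}{\ell_v^\alpha}\ \ge\ \beta\Bigl(N+\sum_{u\in X\setminus\{v\}}\frac{P_u}{d_{uv}^\alpha}\Bigr)\qquad\text{for all } v\in X .
\end{equation}
Hidden constants depend only on $\alpha$ and $\beta$.

In \prob{$\calP$-Capacity}, each link comes with its power, and $OPT_\calP(L)$ is the largest size of a feasible subset of $L$. We assume that $P_v/\ell_v^\alpha>\beta N$, since otherwise $v$ tolerates no interference. The assignment $\calP$ is \emph{length-monotone} and \emph{sub-linear} if $\ell_u\le\ell_v$ implies $P_u\le P_v$ and $P_u/\ell_u^\alpha\ge P_v/\ell_v^\alpha$. An example is \emph{mean power}, where $P_v$ is proportional to $\ell_v^{\alpha/2}$. In \prob{PC-Capacity}, the algorithm chooses the powers, and $\PCopt(L)$ is the largest size of a subset that is feasible under some powers.

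\myparagraph{Online models.}
We work in the \emph{one-sample model}. An adversary fixes a non-empty finite set $L$ of links. Each link is placed in a sample $S$ independently with probability $1/2$. The algorithm sees $S$, but cannot accept links from it. The other links then arrive in an arbitrary order, which may depend on $S$ and on the coins of the algorithm. Decisions and powers are irrevocable, and the accepted set $I$ must always be feasible. The algorithm is \emph{$c$-competitive} if $\E|I|$ is at least $1/c$ times the optimum for all of $L$.

In the \emph{secretary model}, $n=|L|$ is known and the links of $L$ arrive in uniformly random order. In the \emph{single-sample prophet model}, there are $n$ independent requests, each a random link or nothing, which arrive in any order. The algorithm is given one independent sample of each request, and is compared with the expected optimum.

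The proofs of the three statements in this section are in the appendix.

\begin{claim}
\label{cl:model}
(a) A $c$-competitive algorithm for the one-sample model yields $c$-competitive algorithms for the secretary and single-sample prophet models.

(b) For any constant $k$, a one-sample algorithm can simulate the following. A set $L'$ contains each link of $L$ independently with probability at least $1/2$. Given $L'$, the algorithm holds $k$ samples, where $S_j$ contains each link of $L'\setminus(S_1\cup\dots\cup S_{j-1})$ independently with probability $1/2$. The rest of $L'$ arrives online.
\end{claim}

Passing to $L'$ at most halves the expected optimum, so we may assume a constant number of samples.

\myparagraph{Weights.}
A \emph{weight} is a symmetric function $w\ge0$ on pairs of links, with $w(v,v)=0$. Put $w(v,X)=\sum_{u\in X}w(v,u)$, and let $w(X)$ be the sum over unordered pairs in $X$. Thus $\sum_{v\in X}w(v,X)=2w(X)$.

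For fixed powers, let $h_v=\beta/(P_v/\ell_v^\alpha-\beta N)$. The \emph{affectance} of $u$ on $v\ne u$ is $a_u(v)=P_uh_v/d_{uv}^\alpha$. Condition (\ref{eq:sinr}) says that the affectances on $v$ sum to at most $1$. If $\calP$ is length-monotone and sub-linear, then
\begin{equation}
\label{eq:mono}
P_v \text{ and } h_v \text{ are non-decreasing along } \prec, \qquad\text{and}\qquad P_vh_v\ge\ell_v^\alpha .
\end{equation}
We use one weight for fixed power and one for power control. For $u\prec v$, they are
\[
w_\calP(u,v)=\min\{1,\ a_u(v)+a_v(u)\},\qquad
\omega(u,v)=\Bigl(\frac{\ell_u}{\ell_u+D(u,v)}\Bigr)^{\alpha}.
\]

We need a standard form of signal strengthening (cf.\ \cite{Lov66,HW09}), and Kesselheim's sufficient condition for feasibility.

\begin{lemma}
\label{lem:split}
Let $w$ be a weight.

(a) If $w(v,X)\le t$ for all $v\in X$, then for each $k\ge1$, $X$ splits into $k$ parts such that every part $Y$ has $w(v,Y)\le t/k$ for all $v\in Y$.

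(b) If $w(X)\le\lambda|X|$ and $\lambda,\epsilon>0$, then some $Y\subseteq X$ with $|Y|\ge|X|/(2\lceil4\lambda/\epsilon\rceil)$ has $w(v,Y)\le\epsilon$ for all $v\in Y$.
\end{lemma}

\begin{proposition}[\cite{Kes11}]
\label{prop:kes}
Let $\beta'\ge1$ and $\tau_0=1/(96\cdot6^\alpha\beta'^2)$. Suppose that a set $X$ of links in a metric space has $\omega(v,X_v^-)\le\tau_0$ for all $v\in X$. Then one can efficiently compute powers under which $X$ is feasible with threshold $\beta'$ and noise $N$.
\end{proposition}

\section{Online Capacity with Fixed Power.}
\label{sec:fixed}

This section proves the following.

\begin{theorem}
\label{thm:fixed}
For every length-monotone, sub-linear $\calP$, there is an $O(1)$-competitive algorithm for \prob{$\calP$-Capacity} in the one-sample model, in any metric space.
\end{theorem}

\subsection{The Red-Blue Lemma with a Single Guard.}

We begin with a variant of the red-blue lemma of \cite{HM11}. It uses one guard per red link, and it makes no assumption on the blue set.

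\begin{defn}
A weight $w$ is \emph{$K$-guarded} if $w(u,b)\le K\,w(g,b)$ for all distinct links $u,g,b$ with $u\prec g$, $u\prec b$ and $D(u,g)\le D(u,b)$.
\end{defn}

\begin{lemma}[Red-Blue Lemma]
\label{lem:rb}
Let $w$ be $K$-guarded, and let $R$ and $B$ be finite sets of links, not necessarily disjoint. Then all but at most $|R|$ links $b\in B$ satisfy $w(b,R_b^-)\le K\,w(b,B)$.
\end{lemma}

\begin{proof}
Go through the links $u\in R$. Among the links of $B$ that come after $u$ and are not yet guards, make one that minimizes $D(u,\cdot)$ the guard $g(u)$, if there is any. Suppose that $b\in B$ never becomes a guard. For each $u\in R_b^-$, the link $b$ was a candidate, so $g(u)$ exists and $w(u,b)\le K\,w(g(u),b)$. The guards are distinct links of $B$, and summing over $u$ gives the bound.
\end{proof}

\begin{lemma}
\label{lem:guarded}
The weight $\omega$ is $2^\alpha$-guarded. If $\calP$ is length-monotone and sub-linear, then $w_\calP$ is $(2\cdot4^\alpha)$-guarded.
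\end{lemma}

\begin{proof}
Let $u,g,b$ be as in the definition. Then $D(g,b)\le\ell_u+2D(u,b)$ and $\min\{\ell_g,\ell_b\}\ge\ell_u$. Hence $1+D(g,b)/\min\{\ell_g,\ell_b\}\le2(1+D(u,b)/\ell_u)$, which is the claim for $\omega$.

For $w_\calP$, we show that $\min\{1,a_u(b)\}\le4^\alpha w_\calP(g,b)$. Put $\delta=\max\{d_{ub},\ell_u\}$ and $m=P_uh_b/\delta^\alpha$. Either $m=a_u(b)$, or $\delta=\ell_u$ and $m\ge1$ by (\ref{eq:mono}). So it suffices to show $w_\calP(g,b)\ge4^{-\alpha}\min\{1,m\}$.

Let $\xi$ be the endpoint of $g$ nearest to $u$. Since $D(u,g)\le D(u,b)\le d_{ub}$, we have $d(\xi,r_b)\le2d_{ub}+\ell_u\le3\delta$. There are three cases, each using (\ref{eq:mono}).
\begin{enumerate}
\item Suppose $\xi=s_g$ or $\ell_g\le\delta$. Then $d_{gb}\le4\delta$, so $a_g(b)\ge4^{-\alpha}m$.
\item Suppose $\xi=r_g$ and $\ell_b\le\delta<\ell_g$. Then $d_{bg}\le4\delta$, $P_b\ge P_u$ and $h_g\ge h_b$, so $a_b(g)\ge4^{-\alpha}m$.
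\item Suppose $\xi=r_g$ and $\ell_b,\ell_g>\delta$. Then $d_{gb}\le4\ell_g$ and $d_{bg}\le4\ell_b$. So $a_g(b)a_b(g)\ge16^{-\alpha}$, and one of the two factors is at least $4^{-\alpha}$.
\end{enumerate}
Now exchange senders with receivers, and $P$ with $h$. This preserves (\ref{eq:mono}) and $D$, and reverses every affectance. Thus $\min\{1,a_b(u)\}\le4^\alpha w_\calP(g,b)$ as well. Adding the two bounds completes the proof.
\end{proof}

The analysis of our algorithm uses only the following consequence of Lemma~\ref{lem:rb}.
\begin{quote}
(RB)\quad For all finite $R,B$ and all $t\ge1$, at most $|R|$ links $b\in B$ have both $w(b,B)\le t$ and $w(b,R_b^-)>Kt$.
\end{quote}

\subsection{A Constant Competitive Ratio for \prob{$\calP$-Capacity}.}

Let $w$ be a weight with values in $[0,1]$ that satisfies (RB) for some $K\ge1$. Say that a set $H$ \emph{covers} a set $Y$ \emph{at} a link $x$ if
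\[
|\{y\in Y: w(x,y)\ge t\}|\ \le\ |\{y\in H: w(x,y)\ge t\}|\qquad\text{for all } t>0 .
\]
In other words, each link of $Y$ that affects $x$ has its own guard in $H$ that affects $x$ at least as much. Integrating over $t$ gives $w(x,Y)\le w(x,H)$.

Algorithm \alg{OC} in Fig.~\ref{fig:oc} uses three samples. It passes the links through three filters $A_1\supseteq A_2\supseteq A_3$, with independent coins. Whether a link belongs to $A_j$ depends only on the link, its coins and the samples $S_1,\dots,S_j$. This can therefore be decided when the link is first seen.

\begin{figure}[htbp]
\begin{quote}
Algorithm \alg{OC}, with $\theta=32K^2$ and $q=1/(32\theta)$
\begin{enumerate}
\item Start with $G=\emptyset$. Scan $S_1$ in the order $\prec$, adding $v$ to $G$ if $w(v,G)\le4K$.
\item A link $v\notin S_1$ with $w(v,G_v^-)\le4K$ enters $A_1$ with probability $1/4$.
\item A link $v\in A_1\setminus S_2$ with $w(v,(A_1\cap S_2)_v^-)\le\theta$ enters $A_2$ with probability $q$.
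\item Let $H=A_2\cap S_3$. A link $v\in A_2\setminus S_3$ enters $A_3$ with probability $1/5$.
\item Start with $I=\emptyset$. Accept an arriving link $v\in A_3$ if $w(v,H)<1$ and $H$ covers $I\cup\{v\}$ at every link of $I\cup\{v\}$.
\end{enumerate}
\end{quote}
\caption{Online algorithm for fixed power}
\label{fig:oc}
\end{figure}

\begin{theorem}
\label{thm:oc}
Algorithm \alg{OC} maintains $w(v,I)<1$ for all $v\in I$. For every $F\subseteq L$ with $w(F)\le|F|$, it achieves $\E|I|=\Omega(|F|/K^2)$.
\end{theorem}

The first statement holds because $w(v,I)\le w(v,H)<1$ for $v\in I$. For the second, we follow the links through the filters. Call a link $v$ \emph{light} if $w(v,(A_1)_v^-)\le\theta$.

\begin{lemma}
\label{lem:a1}
$\E|A_1|\ge|F|/24$, and the expected number of light links in $A_1$ is at least $\E|A_1|/2$.
\end{lemma}

\begin{proof}
Call $v\in L$ \emph{eligible} if $w(v,G_v^-)\le4K$. Whether $v$ is eligible, and whether it is light, depend only on the random choices for links before $v$. Given those choices, an eligible link enters $G$ with probability $1/2$ and $A_1$ with probability $1/8$. So the expected number of eligible links is $2\E|G|$, and $\E|A_1|=\E|G|/4$.

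At least half the links $b\in F$ have $w(b,F)\le4$. By (RB) with $R=G$ and $B=F$, all but $|G|$ of them are eligible. Hence $2\E|G|\ge|F|/2-\E|G|$. This gives $\E|G|\ge|F|/6$ and the first claim.

For the second claim, we let $G$ be the blue set. Since $w(G)\le4K|G|$, at least $3|G|/4$ links $b\in G$ have $w(b,G)\le32K$. By (RB) with $R=A_1$ and $B=G$, all but $|A_1|$ of them are light. So $G$ contains in expectation at least $(3/4-1/4)\E|G|$ light links. By the first paragraph, $A_1$ contains in expectation a quarter as many, that is, at least $\E|G|/8=\E|A_1|/2$.
\end{proof}

The links of $A_1$ that are not light may carry a large total weight. The second filter deals with them.

\begin{lemma}
\label{lem:a2}
$\E|A_2|\ge q\,\E|A_1|/4$ and $\E\,w(A_2)\le\E|A_2|/4$.
\end{lemma}

\begin{proof}
Condition on $A_1$. A light link always passes the test in Step~3, so it enters $A_2$ with probability $q/2$. With Lemma~\ref{lem:a1}, this gives the first bound.

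Fix $v\in A_1$, let $\mu=w(v,(A_1)_v^-)$, and let $\pi$ be the probability that $v$ passes the test. The tested sum has mean $\mu/2$ and variance at most $\mu/4$. If $\mu>4\theta$, Chebyshev's inequality gives $\pi\le4/\mu$. So $\pi\mu\le4\theta$ in all cases. The pairs $u\prec v$ therefore contribute at most $q^2\pi\mu/2\le2q^2\theta$ to the expected value of $w(A_2)$. Summing over $v$,
\[
\E\,w(A_2)\le2q^2\theta\,\E|A_1|=q\,\E|A_1|/16\le\E|A_2|/4 . \qedhere
\]
\end{proof}

The next lemma is the online substitute for discarding overloaded links.

\begin{lemma}
\label{lem:cover}
Given $A_2$, the expected size of $I$ is at least $|A_2|/20-w(A_2)/10$.
\end{lemma}

\begin{proof}
Each link of $A_2$ independently enters $H$ with probability $1/2$, or $A_3$ with probability $1/10$, or neither. For $x\in A_2$, define its \emph{excess}
\[
e_x=\max_{t>0}\ \Bigl(|\{y\in A_3: w(x,y)\ge t\}|-|\{y\in H: w(x,y)\ge t\}|\Bigr)\ \ge 0 .
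\]
It does not depend on the choice made for $x$. List the other links of $A_2$ by non-increasing $w(x,\cdot)$. Consider the walk $W$ that steps up at links of $A_3$ and down at links of $H$. Then $e_x$ is at most the maximum of the walk, and $5^W$ is a martingale. Hence $\Pr[e_x\ge k]\le5^{-k}$ and $\E\,e_x\le1/4$.

A link $v\in A_3$ can be refused for three reasons.
\begin{enumerate}
\item It has $w(v,H)\ge1$. By Markov's inequality, the expected number of such links is at most $\frac1{10}\sum_{v\in A_2}w(v,A_2)/2=w(A_2)/10$.
\item Covering fails at $v$ itself. Then $e_v\ge1$.
\item Covering fails at an accepted link $x$. Then there is a threshold $t\in(0,w(x,v)]$ at which the count for $I$ already equals the count for $H$. The two counts remain equal from then on. Take the smallest such $t$ over all links refused because of $x$. At this threshold, $A_3$ exceeds $H$ by at least the number of these links. So there are at most $e_x$ of them.
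\end{enumerate}
For every arrival order, the last two reasons account for at most $2\sum_{x\in A_3}e_x$ refusals. The expectation of this sum is at most $|A_2|/20$. Since $\E|A_3|=|A_2|/10$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Thms.~\ref{thm:oc} and \ref{thm:fixed}]
By Lemmas~\ref{lem:a1}--\ref{lem:cover}, $\E|I|\ge\E|A_2|/40=\Omega(q|F|)=\Omega(|F|/K^2)$. This proves Thm.~\ref{thm:oc}.

For Thm.~\ref{thm:fixed}, take $w=w_\calP$, which satisfies (RB) by Lemmas~\ref{lem:rb} and \ref{lem:guarded}. A feasible set $F$ has $w_\calP(F)\le|F|$. If $w_\calP(v,I)<1$, then none of its terms is truncated, so the affectance on $v$ is below $1$. Thus $I$ is feasible. Claim~\ref{cl:model}(b) supplies the three samples.
\end{proof}

\subsection{Edge-Weighted Conflict Graphs.}

Consider nodes with directed weights $c(u,v)\ge0$ and a known order $\prec$. A set $X$ is \emph{independent} if $\sum_{u\in X\setminus\{v\}}c(u,v)<1$ for all $v\in X$. The \emph{inductive independence} is at most $\rho$, where $\rho\ge1$, if $\sum_{v\in X,\,u\prec v}(c(u,v)+c(v,u))\le\rho$ for every node $u$ and every independent set $X$ \cite{HKV}.

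\begin{corollary}
\label{cor:graphs}
There is an $O(\rho^2)$-competitive algorithm for maximum independent set in edge-weighted conflict graphs, in the one-sample model.
\end{corollary}

\begin{proof}
Let $w(u,v)=\min\{1,c(u,v)+c(v,u)\}$. Independent sets have $w(F)\le|F|$, and the output of \alg{OC} is independent. So it is enough to verify (RB) with $K=2\rho$. Let $B'$ be the set of nodes counted in (RB). By Lemma~\ref{lem:split}(a), $B'$ splits into $\lfloor t\rfloor+1\le2t$ independent sets. Hence $2\rho t|B'|\le\sum_{b\in B'}w(b,R_b^-)\le2t\rho|R|$.
\end{proof}

\section{Online Capacity with Power Control.}
\label{sec:pc}

We now turn to the main result.

\begin{theorem}
\label{thm:pc}
There is an $O(1)$-competitive algorithm for \prob{PC-Capacity} in the one-sample model, in any metric space, that fixes the power of each link when it is accepted.
\end{theorem}

To see the difficulty, picture links of rapidly decreasing length, each lying close to one endpoint of the previous one. If that endpoint is a sender, the links inside need high power. If it is a receiver, they need low power. A single unseen link between two sampled links can thus change the ratio of powers that they need by an unbounded factor. We show that such series are the only obstacle, and that it suffices to guess one bit for each gap in a series.

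We fix three constants. Let $\tau_0$ be as in Prop.~\ref{prop:kes} for $\beta'=12^\alpha\beta$. Choose $\Lambda\ge28$ with $(5/\Lambda)^\alpha\le\tau_0/4$, and put
\[
\tau=\min\bigl\{\tau_0/(2\cdot10^\alpha),\ (1+12\Lambda^2)^{-\alpha}\bigr\}.
\]

\subsection{A Sparse Set from the Sample.}

We redefine $G$ for this section. Start with $G=\emptyset$, scan the sample $S$ in the order $\prec$, and add $v$ to $G$ if $\omega(v,G)\le\tau$. By the choice of $\tau$,
\begin{equation}
\label{eq:sep}
D(u,v)\ge12\Lambda^2\ell_u\qquad\text{for all } u\prec v \text{ in } G .
\end{equation}

For given powers, let $\phi(u,v)=(P_u/P_v)(\ell_v/d_{uv})^\alpha$ for $u\ne v$. In a feasible set, $\sum_u\phi(u,v)\le1$ for each $v$. The product of the two directions does not depend on the powers:
\begin{equation}
\label{eq:prod}
\phi(u,v)\,\phi(v,u)=\Bigl(\frac{\ell_u\ell_v}{d_{uv}d_{vu}}\Bigr)^\alpha .
\end{equation}
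The next lemma is essentially the offline guarantee of \cite{Kes11,Kes12}.

\begin{lemma}
\label{lem:G}
$\E|G|=\Omega(\PCopt(L))$.
\end{lemma}

\begin{proof}
Let $F$ be an optimal solution, with its powers. Take $u\prec v$ in $F$, and put $\delta=\ell_u+D(u,v)$. One of $d_{uv},d_{vu}$ is at most $\delta$, and the other is at most $\delta+\ell_v$. If $\delta\le\ell_v$, the product (\ref{eq:prod}) is at least $2^{-\alpha}\omega(u,v)$, and both factors are at most $1$. If $\delta>\ell_v$, it is at least $2^{-\alpha}\omega(u,v)^2$. In both cases $\omega(u,v)\le2^\alpha(\phi(u,v)+\phi(v,u))$. Hence $\omega(F)\le2^\alpha|F|$.

By Lemma~\ref{lem:split}(b), some $B\subseteq F$ of size $\Omega(|F|)$ has $\omega(b,B)\le2^{-\alpha}\tau$ for all $b\in B$. By Lemmas~\ref{lem:rb} and \ref{lem:guarded}, at least $|B|-|G|$ links $v\in L$ have $\omega(v,G_v^-)\le\tau$. This condition depends only on the links before $v$, and given it, $v$ enters $G$ with probability $1/2$. So $2\E|G|\ge|B|-\E|G|$.
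\end{proof}

\subsection{Centers and Mean Power.}

Scan $G$ in the order $\prec$, and declare $v$ a \emph{center} unless an earlier center $z$ has $d(s_z,s_v)\le3\ell_v$. Let $Z$ be the set of centers. Every $v\in G$ then has a center $z$, possibly $v$ itself, with $d(s_z,s_v)\le3\ell_v$.

Under mean power, $\phi(u,v)$ equals $m(u,v)=(\sqrt{\ell_u\ell_v}/d_{uv})^\alpha$. Let $M$ be the largest size of a set $X\subseteq L$ with $\sum_{u\in X\setminus\{v\}}m(u,v)\le1/(2\beta)$ for all $v\in X$. The centers are far enough apart for the symmetry argument that \cite{HM11} uses for bi-directional links.

\begin{lemma}
\label{lem:Z}
$|Z|=O(M)$.
\end{lemma}

\begin{proof}
By Prop.~\ref{prop:kes}, $Z$ is feasible under some powers; let $\phi$ refer to these. For $u\prec v$ in $Z$ we have $d(s_u,s_v)>3\ell_v$, so $d_{uv}$ and $d_{vu}$ are within a factor $2$ of each other. By (\ref{eq:prod}), $m(u,v)m(v,u)=\phi(u,v)\phi(v,u)$. Therefore
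\[
m(u,v)+m(v,u)\ \le\ 2\cdot2^{\alpha/2}\sqrt{\phi(u,v)\phi(v,u)}\ \le\ 2^{\alpha/2}\bigl(\phi(u,v)+\phi(v,u)\bigr).
\]
The weight $m(u,v)+m(v,u)$ thus sums to at most $2^{\alpha/2}|Z|$ over $Z$. Apply Lemma~\ref{lem:split}(b) with $\epsilon=1/(2\beta)$.
\end{proof}

\begin{lemma}
\label{lem:mean}
There is a one-sample algorithm for \prob{PC-Capacity} that accepts $\Omega(M)$ links in expectation.
\end{lemma}

\begin{proof}
We only have to scale mean power so as to overcome the noise. Take four samples by Claim~\ref{cl:model}(b), and let $\ell^*$ be the largest length in the first (or $0$ if it is empty). Ignore the links of that sample, and all links longer than $\ell^*$. Give each other link the power $P_v=C\ell_v^{\alpha/2}$, where $C=1+2\beta N(\ell^*)^{\alpha/2}$. Run \alg{OC} on these links with the other three samples.

These links have $P_v/\ell_v^\alpha>2\beta N$. So if $X$ attains $M$, its links that are not ignored form a feasible set. In expectation, at least $M/4$ links of $X$ lie in $L'$ but outside the first sample. Those longer than $\ell^*$ come after every link of $X$ in that sample, and their expected number is at most $\sum_{i\ge1}2^{-i}=1$. By Thm.~\ref{thm:oc} with $w=w_\calP$, we accept $\Omega(M/4-1)$ links in expectation, which is $\Omega(M)$ for $M\ge8$.

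To cover $M<8$, with probability $1/2$ we instead accept just the first arriving link, with sufficient power. Some link arrives with probability at least $1/2$.
\end{proof}

\subsection{Series and Slots.}

It remains to handle the case of few centers. For $v\in G$, let
\[
Y(v)=\{z\in Z: d(s_z,s_v)\le\Lambda\ell_v\},
\]
which is non-empty. Call $v$ \emph{regular} if the senders of $Y(v)$ are within distance $\ell_v$ of each other. In that case, they all lie within $4\ell_v$ of $s_v$. It follows that
\begin{equation}
\label{eq:nest}
\text{if } u\prec v \text{ are regular and } Y(u)\cap Y(v)\ne\emptyset, \text{ then } Y(u)\subseteq Y(v),
\end{equation}
because every sender of $Y(u)$ is then within $\ell_u+4\ell_v\le\Lambda\ell_v$ of $s_v$.

A \emph{series} consists of all regular links $v$ with one and the same set $Y(v)$. If $g$ is regular and is not the last link of its series, let $p(g)$ be the next one in the order $\prec$. The map $p$ is injective.

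\begin{lemma}
\label{lem:series}
The link $p(g)$ is defined for all but at most $3|Z|$ links $g\in G$.
\end{lemma}

\begin{proof}
By (\ref{eq:nest}), the sets $Y(v)$ of regular links form a laminar family on $Z$. So there are at most $2|Z|$ series. It remains to show that at most $|Z|$ links are irregular.

Take the irregular links $v$ in the order $\prec$. For each, join by an edge two centers $z,z'\in Y(v)$ with $d(s_z,s_{z'})>\ell_v$. We show that no cycle is formed. We maintain that if $x$ is the last link to have added an edge to a component, then the senders of that component lie within $2\Lambda\ell_x$ of $s_x$.

Suppose that $z$ or $z'$ is in such a component when $v$ is processed. Then $d(s_x,s_v)\le2\Lambda\ell_x+\Lambda\ell_v\le3\Lambda\ell_v$. By (\ref{eq:sep}), $\ell_x\le\ell_v/(4\Lambda)$, so the senders of the component have diameter at most $\ell_v$. Hence $z$ and $z'$ are in different components. The merged component lies within $(\Lambda+1)\ell_v\le2\Lambda\ell_v$ of $s_v$, as required.
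\end{proof}

Let $p=p(g)$ be defined. Some center is within $3\ell_p$ of $s_p$ and within $4\ell_g$ of $s_g$, so $d(s_g,s_p)\le3\ell_p+4\ell_g\le7\ell_p$. With (\ref{eq:sep}), this gives
\begin{equation}
\label{eq:gp}
\Lambda\ell_g\le\ell_p\qquad\text{and}\qquad d(s_g,s_p)\le4\ell_p .
\end{equation}
The \emph{slot} of $g$ is the annulus
\[
\{\xi:\ b_g\le d(\xi,s_g)\le t_g\},\qquad\text{where } b_g=\Lambda\ell_g \text{ and } t_g=5\ell_{p(g)} .
\]
Note that $b_g\le t_g/5$. Two slots are either deeply nested or far apart.

\begin{lemma}
\label{lem:position}
Let $g$ and $h$ have slots, with $p(h)\prec p(g)$, and put $\delta=d(s_g,s_h)$. Then one of the following holds.
\begin{enumerate}
\item[(i)] $p(h)\preceq g$, \ $d(s_{p(h)},s_g)\le8\ell_g$, \ and $\delta+t_h\le b_g/2$.
\item[(ii)] $\delta\ge4t_g$.
\end{enumerate}
In both cases, every point $\xi$ in the slot of $g$ and every point $\eta$ in the slot of $h$ satisfy
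\begin{equation}
\label{eq:tree}
d(\xi,\eta)\ \ge\ \tfrac13\bigl(d(\xi,s_g)+\delta+d(s_h,\eta)\bigr).
\end{equation}
In particular, the slots are disjoint.
\end{lemma}

\begin{proof}
Suppose that $Y(g)$ and $Y(h)$ share a center. If $g\prec p(h)$, then (\ref{eq:nest}) gives $Y(g)\subseteq Y(p(h))\subseteq Y(p(g))$. This would put $p(h)$ between $g$ and $p(g)$ in their series, which is impossible. So $h\prec p(h)\preceq g$. The shared center is within $4\ell_g$ of each of $s_g$, $s_h$ and $s_{p(h)}$. Thus $d(s_{p(h)},s_g)\le8\ell_g$ and $\delta+t_h\le13\ell_g\le b_g/2$, which is (i). Here $d(\xi,\eta)\ge d(\xi,s_g)/2$, while the sum in (\ref{eq:tree}) is at most $3d(\xi,s_g)/2$.

Otherwise, write $p=p(g)$ and take $z\in Y(h)$. Then $d(s_z,s_p)>\Lambda\ell_p$ and $d(s_z,s_h)\le4\ell_p$. By (\ref{eq:gp}), $\delta\ge(\Lambda-8)\ell_p\ge4t_g$, which is (ii). Since $t_h\le t_g$, we have $d(\xi,\eta)\ge\delta/2$, while the sum in (\ref{eq:tree}) is at most $3\delta/2$.
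\end{proof}

\subsection{Assigning Power to the Slots.}

Let $u$ be a link with both endpoints in the slot of $g$. Put $x_u=d(s_u,s_g)$ and $y_u=d(r_u,s_g)$. Call $u$ \emph{outward} if $x_u\le y_u$, and \emph{inward} otherwise.

Each slot is given one of these two types by a fair coin, and is represented by a \emph{virtual link} $\hat g$. The sender and receiver of $\hat g$ are new points, attached to $s_g$ as leaves at distances $\hat x_g$ and $\hat y_g$, where
\[
(\hat x_g,\hat y_g)=
\begin{cases}
(b_g,\ t_g-b_g) & \text{if the slot is outward,}\\
(t_g-b_g,\ b_g) & \text{if the slot is inward.}
\end{cases}
\]
Distances between new points are measured through their points of attachment. So $\hat g$ has length $t_g$, and the sender of $\hat h$ is at distance $\hat x_h+d(s_h,s_g)+\hat y_g$ from the receiver of $\hat g$. We order the virtual links like the links $p(g)$, which agrees with their lengths.

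\begin{lemma}
\label{lem:virtual}
For any choice of types, one can compute powers $Q_g$ under which the virtual links are feasible with threshold $12^\alpha\beta$.
\end{lemma}

\begin{proof}
We verify the condition of Prop.~\ref{prop:kes} at $\hat g$. Let $\hat h\prec\hat g$, and write $p=p(g)$, $p'=p(h)$ and $\delta=d(s_g,s_h)$. Since $D(\hat h,\hat g)\ge b_g+\delta$,
\[
\omega(\hat h,\hat g)\le\bigl(5\ell_{p'}/(b_g+\delta)\bigr)^\alpha .
\]

In case (ii) of Lemma~\ref{lem:position}, (\ref{eq:gp}) gives $\ell_{p'}+D(p',p)\le5\ell_{p'}+\delta+4\ell_p\le2\delta$. So $\omega(\hat h,\hat g)\le10^\alpha\omega(p',p)$. The links $p'$ are distinct members of $G_p^-$, so these terms add up to at most $10^\alpha\tau\le\tau_0/2$.

In case (i), we use $\omega(\hat h,\hat g)\le(5/\Lambda)^\alpha(\ell_{p'}/\ell_g)^\alpha$. At most one $h$ has $p'=g$. The others have $p'\in G_g^-$ and $\ell_{p'}+D(p',g)\le9\ell_g$, so that $(\ell_{p'}/\ell_g)^\alpha\le9^\alpha\omega(p',g)$. These terms add up to at most $(5/\Lambda)^\alpha(1+9^\alpha\tau)\le\tau_0/2$.
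\end{proof}

The resulting algorithm is shown in Fig.~\ref{fig:slots}.

\begin{figure}[htbp]
\begin{quote}
Algorithm \alg{Slots}
\begin{enumerate}
\item From the sample $S$, compute $G$, $Z$, the series and the slots.
\item Give each slot a random type, and compute the powers $Q_g$.
\item Accept an arriving link $u$ if both its endpoints lie in the slot of some $g$, it has the type of that slot, and no link has yet been accepted in that slot.
\item Set $P_u=Q_g$ if $u$ is outward, and $P_u=Q_g(\ell_u/t_g)^\alpha$ if $u$ is inward.
\end{enumerate}
\end{quote}
\caption{Online algorithm for nested links}
\label{fig:slots}
\end{figure}

\begin{lemma}
\label{lem:feasible}
The links accepted by \alg{Slots} are feasible.
\end{lemma}

\begin{proof}
We show that each virtual link acts as a guard for the link accepted in its slot. Let $u$ be accepted in the slot of $g$. We claim that for all $\zeta\ge0$,
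\begin{equation}
\label{eq:dom}
\frac{P_u}{(x_u+\zeta)^\alpha}\le2^\alpha\frac{Q_g}{(\hat x_g+\zeta)^\alpha}
\qquad\text{and}\qquad
\frac{\ell_u^\alpha/P_u}{(y_u+\zeta)^\alpha}\le2^\alpha\frac{t_g^\alpha/Q_g}{(\hat y_g+\zeta)^\alpha}.
\end{equation}
Note that $\ell_u\le2\max\{x_u,y_u\}\le2t_g$. If $u$ is outward, the first inequality follows from $x_u\ge b_g=\hat x_g$. The second reads $\ell_u(\hat y_g+\zeta)\le2t_g(y_u+\zeta)$, which holds since $\ell_u\le2y_u$, $\hat y_g\le t_g$ and $\ell_u\le2t_g$. If $u$ is inward, the second inequality follows from $y_u\ge b_g=\hat y_g$. The first reads $\ell_u(\hat x_g+\zeta)\le2t_g(x_u+\zeta)$, which holds in the same way.

Now let $v$ be accepted in the slot of $h\ne g$, and put $\delta=d(s_g,s_h)$. By (\ref{eq:tree}), $d_{vu}\ge(x_v+\delta+y_u)/3$. Apply the first inequality of (\ref{eq:dom}) to $v$, and then the second to $u$. This gives
\[
\frac{\ell_u^\alpha}{P_u}\cdot\frac{P_v}{d_{vu}^\alpha}\ \le\ 12^\alpha\,\frac{t_g^\alpha}{Q_g}\cdot\frac{Q_h}{(\hat x_h+\delta+\hat y_g)^\alpha}.
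\]
For the noise, $N\ell_u^\alpha/P_u\le2^\alpha Nt_g^\alpha/Q_g$. Each slot holds at most one link. So the ratio of interference and noise to signal at $u$ is at most $12^\alpha$ times that at $\hat g$. By Lemma~\ref{lem:virtual}, it is at most $1/\beta$.
\end{proof}

\begin{lemma}
\label{lem:filled}
\alg{Slots} accepts at least $\E|G|/4-3\E|Z|/2$ links in expectation.
\end{lemma}

\begin{proof}
For links $g\prec u$ in $L$, say that $u$ \emph{follows} $g$ if $d(s_g,s_u)\le4\ell_u$ and both endpoints of $u$ are at distance at least $\Lambda\ell_g$ from $s_g$. Let $f(g)$ be the first link of $L$, in the order $\prec$, that follows $g$, if there is one. It depends on $L$ but not on the sample.

The event $g\in G$ depends only on which links up to $g$ are sampled, and $g\prec f(g)$. So the expected number of $g\in G$ for which $f(g)$ exists and lies in $S$ is at most $\E|G|/2$. Call $g\in G$ \emph{good} if it is not of this kind and it has a slot. By Lemma~\ref{lem:series}, the expected number of good links is at least $\E|G|/2-3\E|Z|$.

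Let $g$ be good. By (\ref{eq:sep}) and (\ref{eq:gp}), $p(g)$ follows $g$. Hence $f(g)$ exists and $f(g)\preceq p(g)$. Its endpoints are at distance between $b_g$ and $5\ell_{f(g)}\le t_g$ from $s_g$, so they lie in the slot of $g$. As $f(g)\notin S$, this link arrives online. The type of the slot is independent of $S$, and agrees with that of $f(g)$ with probability $1/2$. When it does, some link is accepted in the slot, whatever the arrival order. The slots are disjoint, so these links are distinct.
\end{proof}

The main theorem follows by combining the two algorithms.

\begin{proof}[Proof of Thm.~\ref{thm:pc}]
Run either \alg{Slots} or the algorithm of Lemma~\ref{lem:mean}, each with probability $1/2$. Both fix powers on arrival and maintain feasibility. Let $\sigma$ be the expected number of links accepted by \alg{Slots}. By Lemmas~\ref{lem:G}, \ref{lem:filled} and \ref{lem:Z},
\[
\PCopt(L)=O(\E|G|)=O(\sigma+\E|Z|)=O(\sigma+M).
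\]
By Lemma~\ref{lem:mean}, the combined algorithm accepts $\Omega(\sigma+M)$ links in expectation.
\end{proof}

With Claim~\ref{cl:model}(a), we obtain the results announced in the introduction.

\begin{corollary}
In the secretary model and in the single-sample prophet model, there are $O(1)$-competitive algorithms for \prob{PC-Capacity} with irrevocable powers, and for \prob{$\calP$-Capacity} with any length-monotone, sub-linear $\calP$. This holds in every metric space and for every fixed $\alpha>0$.
\end{corollary}

\appendix

\section{Missing proofs}

\subsection{Reductions Between the Models}

\begin{proof}[Proof of Claim~\ref{cl:model}]
(a) These reductions are standard \cite{GHKSV,AKW}. In the secretary model, draw $j$ from the binomial distribution with parameters $n$ and $1/2$, and use the first $j$ links as $S$. In the prophet model, toss a fair coin for each request. On heads, put its sample in $S$ and refuse the request. On tails, ignore the sample and pass the request to the algorithm. The set $L$ of links used is distributed like the set of requests, and it is independent of the coins.

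(b) Put every link of $S$ in $L'$, and assign it to $S_j$ with probability $2^{-j}/(1-2^{-k})$, for $j=1,\dots,k$. Put an arriving link in $L'$ with probability $1/(2^k-1)$, and refuse it otherwise. Given that a link is in $L'$, it lies in $S_j$ with probability $2^{-j}$ and arrives online with probability $2^{-k}$, independently of the other links.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:split}}

For (a), take a partition into $k$ parts that minimizes the total weight inside the parts. If $w(v,Y)>t/k$ for some $v$ in a part $Y$, then another part $Y'$ has $w(v,Y')<t/k$. Moving $v$ to $Y'$ would lower the total.

For (b), at least half the links $v\in X$ have $w(v,X)\le4\lambda$. Apply (a) to these links with $k=\lceil4\lambda/\epsilon\rceil$, and take the largest part. \qed

\subsection{Proof of Prop.~\ref{prop:kes}}

We repeat the argument of \cite{Kes11} in our notation. Give the last link of $X$ power $1$. Going down the order $\prec$, set $P_v=4\beta'\ell_v^\alpha\sum_{u\succ v}P_u/d_{uv}^\alpha$.

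Fix $v\in X$, and let $T=P_v/\ell_v^\alpha$. Let $J^+$ and $J^-$ be the interference at $r_v$ from the later and the earlier links, respectively. Then $J^+\le T/(4\beta')$.

Since $\tau_0\le2^{-\alpha}$, any $j\prec u$ in $X$ have $D(j,u)\ge\ell_j$, and so $(\ell_j/D(j,u))^\alpha\le2^\alpha\omega(j,u)$. Let $j$ precede both $u$ and $v$, where $u=v$ is allowed and $d_{vv}=\ell_v$. Then $d_{uv}\le d_{uj}+\ell_j+d_{jv}\le3\max\{d_{uj},d_{jv}\}$, and hence
\[
\frac{\ell_j^\alpha}{d_{uj}^\alpha d_{jv}^\alpha}\ \le\ \frac{6^\alpha\,(\omega(j,u)+\omega(j,v))}{d_{uv}^\alpha}.
\]
Substituting the definition of $P_j$ and summing over $j$ first,
\[
J^-=4\beta'\sum_{u\in X}P_u\sum_{j\prec u,\ j\prec v}\frac{\ell_j^\alpha}{d_{uj}^\alpha d_{jv}^\alpha}
\ \le\ 8\beta'6^\alpha\tau_0\sum_{u\in X}\frac{P_u}{d_{uv}^\alpha}
=\frac{J^-+J^++T}{12\beta'} .
\]
It follows that $J^-\le T/(4\beta')$, so the total interference is at most $T/(2\beta')$. Finally, multiply all powers by a common factor so that $N\le T/(2\beta')$ at every link. \qed

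\end{document}
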